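\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathcal F}
\newcommand{\uueg}{\underline{\underline E}G}
\newcommand{\uubg}{\underline{\underline B}G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\begin{document}

\title[A Kan--Thurston theorem for virtually cyclic subgroups]{A Kan--Thurston theorem for the family of virtually cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uubg$ be the orbit space of the classifying space of a group $G$ for the family of virtually cyclic subgroups. We show that a CW-complex is homotopy equivalent to some $\uubg$ if and only if it is simply connected. If the complex is countable, then $G$ can be chosen finitely generated, torsion-free and simple, and if in addition it has dimension $n\geq 3$, then the classifying space can be chosen of dimension at most $n$. In particular, this answers in the negative a question of Juan-Pineda--Leary and von Puttkamer--Wu, who asked whether $\uubg$ must be contractible when it has the homotopy type of a finite complex. We also realize every countable simply connected complex as the plus construction of a Tarski monster, and of a finitely generated group with two conjugacy classes.
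\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which homotopy types occur as orbit spaces of classifying spaces for the family of virtually cyclic subgroups. Let $G$ be a discrete group and let $\F$ be a family, that is, a non-empty collection of subgroups which contains all conjugates and all subgroups of its members. A model for $E_{\F}G$ is a $G$-CW-complex with isotropy in $\F$ in which each member of $\F$ has a contractible fixed point set. The homotopy type of $B_{\F}G=E_{\F}G/G$ depends only on $G$ and $\F$. For the families of trivial, finite and virtually cyclic subgroups these orbit spaces are written $BG$, $\underline BG$ and $\uubg$, and in the last case the classifying space is written $\uueg$.

For the first two families the picture is well known. Kan and Thurston \cite{KT} proved that every connected complex has the homology of some $BG$. Leary and Nucinkis \cite{LN} proved that it has the homotopy type of some $\underline BG$. For the third family there is one obvious restriction: $\uubg$ is always simply connected, because $G$ is generated by its cyclic subgroups \cite[Proposition 3]{LN}. Computations suggested that there might be much stronger restrictions. The following question comes from \cite[Remark 17]{JPL} and is Question C of \cite{vPW}.

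\begin{ques}[Juan-Pineda--Leary, von Puttkamer--Wu]
If $\uubg$ has the homotopy type of a finite CW-complex, does it have to be contractible?
\end{ques}

The answer is positive for hyperbolic groups \cite[Corollary 16]{JPL}, and for abelian, poly-$\Z$ and finitely generated nilpotent groups \cite{vPW}. Our first theorem shows that in general simple connectivity is the only restriction.

\begin{thmA}
For every simply connected CW-complex $X$ there is a torsion-free group $G$ with $\uubg\simeq X$.
\end{thmA}

If $G$ is countable, then $\uubg$ has a countable model. For finitely generated groups this is the only further restriction.

\begin{thmB}
For every countable simply connected CW-complex $X$ there is a torsion-free, two-generated, simple group $G$ with property (T) such that $\uubg\simeq X$. This group has a model for $\uueg$ with finitely many orbits of cells in dimensions $0$ and $1$. If $\dim X\leq n$ and $n\geq 3$, the model can be chosen of dimension at most $n$.
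\end{thmB}

The dimension bound is sharp, as $X=S^n$ shows. The difficulty in proving these theorems is that every conjugacy class of malnormal infinite cyclic subgroups of a torsion-free group contributes a $2$-cell to $\uubg$. The amalgams used to prescribe homology create infinitely many such classes, and identifying these classes creates new homology. Moreover, a single remaining class already produces an unwanted $2$-sphere. We therefore arrange that all non-trivial elements have commensurator isomorphic to the Baumslag--Solitar group $BS(1,2)$, whose contribution to the homology of $\uubg$ vanishes. We then correct the homology of $G$ by enlargements which do not change this commensurator.

Theorem B is deduced from the following embedding theorem.

\begin{thmC}
Let $H\neq 1$ be a countable torsion-free group and let $X$ be a countable simply connected CW-complex. Then $H$ embeds as a proper malnormal subgroup in a torsion-free, two-generated, simple group $G$ with property (T) such that
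\begin{enumerate}[(a)]
\item every proper subgroup of $G$ is conjugate into $H$;
\item there is a map $BG\to X$ inducing an isomorphism on integral homology;
\item if $\dim X\leq n$, $n\geq 3$, and $BH$ has a model of dimension less than $n$, then $BG$ has a model of dimension at most $n$.
\end{enumerate}
\end{thmC}

Other choices of $H$ give the following. Here $BG^+$ is the plus construction.

\begin{corD}
Every countable simply connected CW-complex is homotopy equivalent to
\begin{enumerate}[(a)]
\item $BG^+$ for a finitely generated group $G$ with exactly two conjugacy classes;
\item $BG^+$ for a finitely generated simple group $G$ whose non-trivial proper subgroups are all infinite cyclic;
\item $B_{\F}G$ for a finitely generated group $G$ and the family $\F$ of its amenable subgroups.
\end{enumerate}
\end{corD}

The proofs draw on several known constructions. Making elements conjugate by iterated HNN extensions goes back to \cite{HNN}, and Fluch \cite{Fl} has studied $\uueg$ for $BS(1,n)$. We kill homology by a form of Gromov's relative hyperbolization, following \cite{CD,DJW,Bel}. The induction for Theorem C follows Osin's construction of groups with two conjugacy classes \cite{Os4}. Groups with prescribed proper subgroups are due to Ol'shanskii and Obraztsov, see \cite{Ol}. The use of the Cohen--Lyndon property to control the homology of quotients comes from Petrosyan and Sun \cite{Su,PS}, and Fournier-Facio and Sun \cite{FS} have applied it to construct finitely generated simple groups with controlled homology. Our groups arise as infinite direct limits. We do not obtain finitely presented examples, and we prove nothing about the conjecture in \cite{JPL} on cocompact models for $\uueg$.

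\section{Commensurators and the Space $\uubg$}

Homology has integral coefficients unless others are shown. For a map $Y\to X$ we write $H_*(X,Y)$ for the homology of its mapping cylinder relative to $Y$. A collection of subgroups $\{H_i\}$ of $G$ is \emph{malnormal} if $xH_ix^{-1}\cap H_j\neq 1$ implies $i=j$ and $x\in H_i$.

\subsection{Review on the L\"uck--Weiermann construction}
Let $G$ be torsion-free, so that its virtually cyclic subgroups are cyclic. The \emph{commensurator} of an element $g\neq 1$ is
\[
N_G[g]=\{x\in G\mid xg^kx^{-1}=g^l \text{ for some } k,l\neq 0\}.
\]
If $g$ lies in a malnormal subgroup $H$, then $N_G[g]=N_H[g]$.

\begin{thm}[{\cite[Theorem 2.3]{LW}}]\label{LW}
Let $G$ be torsion-free. Call two non-trivial elements equivalent if they have conjugate non-trivial powers, and let $\{g_i\}$ be a set of representatives. Put $N_i=N_G[g_i]$. Let $\F_i$ consist of the trivial group and the cyclic subgroups of $N_i$ which meet $\langle g_i\rangle$ non-trivially. Then the double mapping cylinder of
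\[
EG\longleftarrow \coprod_i G\times_{N_i}EN_i\longrightarrow \coprod_i G\times_{N_i}E_{\F_i}N_i
\]
is a model for $\uueg$.
\end{thm}

\subsection{The Baumslag--Solitar group}
Throughout the paper we write
\[
P=\langle a,b\mid bab^{-1}=a^2\rangle=A\rtimes\langle b\rangle ,
\]
where $A\cong\Z[1/2]$ is the normal closure of $a$.

\begin{defn}
Let $G$ be a torsion-free group containing $P$, with $N_G[a]=P$. We call $G$ \emph{admissible} if every element which is not conjugate into $A$ has cyclic commensurator. We call $G$ \emph{saturated} if every element is conjugate into $A$.
\end{defn}

The group $P$ is admissible. Indeed, $P$ acts faithfully on the real line by $a(x)=x+1$ and $b(x)=2x$. An element $g\notin A$ and its non-trivial powers all have the same unique fixed point. Hence $N_P[g]$ fixes this point and embeds in $P/A\cong\Z$.

\begin{prop}\label{saturated}
Let $G$ be saturated. Then the canonical map $BG\to\uubg$ is a homology isomorphism. Moreover, any model for $EG$ can be extended to a model for $\uueg$ by adding finitely many orbits of cells of dimension at most $3$.
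\end{prop}

\begin{proof}
In Theorem \ref{LW} there is one equivalence class, represented by $a$. Its commensurator is $P$, and the associated family consists of the cyclic subgroups of $A$. Let $T$ be the Bass--Serre tree of $P$ as an HNN extension of $\langle a\rangle$. The stabilizers in $T$ are cyclic subgroups of $A$, and each cyclic subgroup of $A$ fixes a non-empty subtree. So $T$ is a model for this family, and $\uubg$ is the homotopy pushout of
\[
BG\longleftarrow BP\longrightarrow T/P=S^1 .
\]
The presentation complex of $P$ is a finite $2$-dimensional model for $BP$, and the cellular boundary of its $2$-cell is $\pm a$. Thus $H_1(P)\cong\Z$ is generated by $b$, and the higher homology vanishes. Since $b$ maps to a generator of $\pi_1(S^1)$, the map $BP\to S^1$ is a homology isomorphism. Both claims follow.
\end{proof}

\begin{lem}\label{recognition}
If $Y\to X$ and $Y\to X'$ are homology isomorphisms to simply connected CW-complexes, then $X\simeq X'$. In particular, if $G$ is saturated and there is a homology isomorphism from $BG$ to a simply connected complex $X$, then $\uubg\simeq X$.
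\end{lem}

\begin{proof}
The homotopy pushout $W$ of the two maps is simply connected, and $X\to W$ and $X'\to W$ are homology isomorphisms. By Whitehead's theorem they are homotopy equivalences. The second statement follows from Proposition \ref{saturated}.
\end{proof}

\section{Enlarging Admissible Groups}

In this section we prove Theorem A. We need two ways of enlarging an admissible group, one to make elements conjugate into $A$ and one to correct the homology.

\subsection{HNN extensions}

\begin{lem}\label{hnn}
Every admissible group $G$ embeds in an admissible group $G'$ in which all elements of $G$ are conjugate into $A$. A model for $BG'$ is obtained from any model for $BG$ by attaching cells of dimensions $1$ and $2$. If $G$ is countable, so is $G'$.
\end{lem}

\begin{proof}
Let $\{\langle c_i\rangle\}$ represent the conjugacy classes of those commensurators in $G$ which are cyclic. Each $\langle c_i\rangle$ is the commensurator of all its non-trivial elements. Hence this collection is malnormal, and no conjugate of a member meets $\langle a\rangle$ non-trivially. Put
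\[
G'=\langle G,\,t_i\mid t_ic_it_i^{-1}=a\rangle .
\]
This group is torsion-free, the usual graph of spaces is the required model for $BG'$, and every element of $G$ is conjugate into $A$ in $G'$.

Orient each edge of the Bass--Serre tree from the end at which its stabilizer is a conjugate of some $\langle c_i\rangle$ in the vertex group to the end at which it is a conjugate of $\langle a\rangle$. Consider the subtree fixed by an element $g\neq 1$. By malnormality, at most one of its edges leaves any given vertex. Since no conjugate of $\langle c_i\rangle$ in $G$ meets $\langle a\rangle$, no vertex of the subtree has both an incoming and an outgoing edge. So the subtree is empty, or it is a star with all edges pointing to one vertex. In the second case we call that vertex the centre of $g$. It is the only vertex of the subtree without an outgoing edge.

The centre of $a^k$, $k\neq 0$, is the base vertex, whose stabilizer is $G$. Therefore $N_{G'}[a]$ fixes this vertex, and $N_{G'}[a]=N_G[a]=P$. An element $g$ which is not conjugate into $A$ is not conjugate into $G$, so it has an axis. The group $N_{G'}[g]$ preserves this axis, and it acts faithfully on it because fixed subtrees have diameter at most $2$. It is thus a torsion-free subgroup of the infinite dihedral group, hence cyclic.
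\end{proof}

Starting with $P$ and applying Lemma \ref{hnn} infinitely often, we obtain the following.

\begin{lem}\label{base}
There is a countable saturated group $H$ with a $2$-dimensional model for $BH$.
\end{lem}

\subsection{Relative hyperbolization}
We use the following properties of the strict hyperbolization of Charney and Davis.

\begin{thm}[{\cite[Sections 6 and 7]{CD}}]\label{CD}
Let $K$ be a finite connected simplicial complex in which every simplex is a face of a $k$-simplex, $k\geq 2$. There are a finite connected $k$-dimensional piecewise hyperbolic simplicial complex $Z$ which is locally CAT$(-1)$, and a map $h\colon Z\to K$, such that the preimage of each vertex is a single vertex and $h$ induces an isomorphism on $H_k$ with arbitrary coefficients.
\end{thm}

The last property holds because the construction replaces each $k$-simplex by a connected oriented $k$-manifold with boundary, which $h$ maps to that simplex with degree one, compatibly with the faces.

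The next lemma is a variant of the constructions in \cite{DJW,Bel}. We give the proof because we need it for arbitrary attaching maps and for groups with no finiteness properties.

\begin{lem}\label{blowup}
Let $Z$ be as in Theorem \ref{CD}, and let $B$ be a small open ball about a vertex $v$, with boundary $S$. Let $Y$ be an aspherical CW-complex whose fundamental group $G$ is non-trivial and torsion-free. Let $Y'$ be obtained from $Z$ by replacing $B$ with the mapping cylinder of an arbitrary cellular map $S\to Y$, and put $G'=\pi_1(Y')$. Then
\begin{enumerate}[(a)]
\item $Y'$ is aspherical and $G\to G'$ is injective;
\item $G'$ is torsion-free, $G$ is malnormal in $G'$, and every element which is not conjugate into $G$ has cyclic commensurator;
\item if $G$ is countable, then $G'$ is hyperbolic relative to $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Collapsing $Y\subseteq Y'$ to a point gives back $Z$. In the universal cover $\widetilde{Y'}$, collapse each component of the preimage of $Y$ to a point, which we call a cone point. The result is a simply connected complex $\widehat Z$ with an action of $G'$ and with quotient $Z$. The map $\widehat Z\to Z$ is a covering away from the cone points. So $\widehat Z$ inherits a piecewise hyperbolic structure with finitely many isometry types of simplices.

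The link of a cone point is a covering space of the link of $v$, and the latter is CAT$(1)$. Such a covering space is locally CAT$(1)$. It has no closed local geodesic of length less than $2\pi$, since this would project to one in the link of $v$. Hence it is CAT$(1)$. Thus $\widehat Z$ satisfies the link condition and is a complete CAT$(-1)$ space; see \cite[II.5.2 and II.5.4]{BH} for both steps.

Let $C$ be a component of the preimage of $Y$, and $p$ its cone point. Radial projection retracts $\widehat Z$ onto the closed ball about $p$ which lies over the closure of $B$. It induces a retraction of $\widetilde{Y'}$ onto the mapping cylinder neighbourhood of $C$. So $C$ is a retract of $\widetilde{Y'}$ and is simply connected. This shows that $G$ embeds in $G'$ and that $C$ is contractible. Consequently $\widetilde{Y'}\simeq\widehat Z$ is contractible.

(b) The stabilizers of the cone points are the conjugates of $G$, and all other points have trivial stabilizer. A finite subgroup fixes a point, so $G'$ is torsion-free. An element fixing two cone points fixes the geodesic between them and is therefore trivial, so $G$ is malnormal.

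Let $g$ not be conjugate into $G$. It has no fixed point and is semi-simple by \cite{Br}, so it has an axis. As $\widehat Z$ is CAT$(-1)$, this line is the only axis of each non-trivial power of $g$, and so $N_{G'}[g]$ preserves it. A point of the axis which is not a cone point has trivial stabilizer and a discrete orbit. Hence $N_{G'}[g]$ is a discrete torsion-free group of isometries of the line, and is cyclic.

(c) The $1$-skeleton of $\widehat Z$ is quasi-isometric to $\widehat Z$ \cite[I.7.45]{BH}, so it is a connected hyperbolic graph. The group $G'$ acts on it with trivial edge stabilizers and finitely many orbits of edges. By Bowditch's characterization of relative hyperbolicity (see \cite{Hr} for countable groups), it remains to check that each edge $e$ lies in only finitely many embedded circuits of any given length $\ell$.

Coning off such a circuit $c$ by geodesics gives a disc whose Lipschitz constant is bounded in terms of $\ell$. As there are finitely many isometry types of simplices, the cover by open stars of vertices has a Lebesgue number. Simplicial approximation then shows that $c$ is the mod $2$ boundary of a set of at most $\delta(\ell)$ triangles, for some function $\delta$. Divide this set into classes under the equivalence relation generated by sharing an edge. The boundary of each class is a cycle contained in $c$, so it is $0$ or $c$. Hence one class has boundary $c$. Every edge of $\widehat Z$ lies in finitely many triangles, so there are only finitely many such classes containing $e$.
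\end{proof}

\begin{prop}\label{kill}
Let $Y$ and $G$ be as in Lemma \ref{blowup}, let $f\colon Y\to X$ be a map to a connected CW-complex, and let $\alpha\in H_k(X,Y)$ with $k\geq 2$. By attaching finitely many cells of dimension at most $k$ to $Y$, one can obtain a complex $Y'$ satisfying (a)--(c) of Lemma \ref{blowup}, an extension $Y'\to X$ of $f$, and a class $\beta\in H_k(Y',Y)$ such that
\begin{enumerate}[(1)]
\item $\beta$ maps to $\alpha$, so that $\alpha$ maps to zero in $H_k(X,Y')$;
\item the reduction of $\beta$ generates $H_k(Y',Y;\Fp)$ for every prime $p$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $f$ is an inclusion. Represent $\alpha$ by a relative singular cycle and glue its simplices along cancelling pairs of faces, as in \cite[Section 2.1]{Ha}. This gives a finite oriented pseudomanifold $K$, with boundary $L$ the union of the unpaired faces, and a map $(K,L)\to(X,Y)$ taking the fundamental class to $\alpha$. Form the connected sum of the components of $K$ and of one further $k$-disc which maps to a point of $Y$, and triangulate the result. We then have $L\neq\emptyset$, and the fundamental class generates $H_k(K,L;R)$ for $R=\Z$ and $R=\Fp$.

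Let $K^+$ be $K$ with a cone attached along $L$, and let $w$ be the cone vertex. Take $h\colon Z\to K^+$ as in Theorem \ref{CD}, with $h^{-1}(w)=\{v\}$. Choose a small ball $B$ about $v$ whose closure maps into the cone. Composing $h$ with the radial retraction $K^+\setminus\{w\}\to K$, we get a map
\[
(Z\setminus B,S)\longrightarrow (K,L).
\]
By excision, the map it induces on $H_k$ is $h_*\colon H_k(Z;R)\to H_k(K^+;R)$, which is an isomorphism. Form $Y'$ as in Lemma \ref{blowup}, using a cellular approximation of $S\to L\to Y$. The map $Z\setminus B\to K\to X$ yields an extension of $f$. Since $H_k(Y',Y;R)=H_k(Z\setminus B,S;R)$, the class $\beta$ corresponding to the fundamental class of $(K,L)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem A]
We construct aspherical complexes $Y_0\subseteq Y_1\subseteq\cdots$ with compatible maps to $X$, such that the groups $G_m=\pi_1(Y_m)$ are admissible and embed in one another. Start with $Y_0=BP$ and a constant map.

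Suppose $Y_m$ is given. Since $X$ is simply connected, $H_k(X,Y_m)=0$ for $k\leq 1$. Well-order the classes in the groups $H_k(X,Y_m)$, $k\geq 2$. Kill their images one after another by Proposition \ref{kill}, taking unions at limit ordinals. By Lemma \ref{blowup}(b), the commensurator of an element does not change once that element has appeared, and every new element is conjugate to an earlier one or has cyclic commensurator. So all groups in this chain are admissible, and all the complexes are aspherical. Now apply Lemma \ref{hnn} to the union, and call the result $Y_{m+1}$. The map to $X$ extends over the new cells of dimensions $1$ and $2$, because $X$ is simply connected.

The union $Y=\bigcup Y_m$ is a model for $BG$, where $G=\bigcup G_m$. This group is torsion-free and $N_G[a]=P$. Every element of $G_m$ is conjugate into $A$ in $G_{m+1}$, so $G$ is saturated. The maps $H_*(X,Y_m)\to H_*(X,Y_{m+1})$ are zero, so $H_*(X,Y)=0$. Lemma \ref{recognition} now gives $\uubg\simeq X$.
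\end{proof}

\section{Finitely Generated Groups}

To obtain finitely generated groups, we alternate the enlargements of the last section with quotients. The map to $X$ has to survive these quotients, so we need to know their classifying spaces.

\subsection{Review on relatively hyperbolic groups}
Let $G$ be a countable torsion-free group which is hyperbolic relative to a proper subgroup $H\neq 1$, in the sense of \cite{Os1}. Neither group is assumed to be finitely generated. Let $\Gamma$ be the Cayley graph of $G$ with respect to the union of $H$ and a finite relative generating set. We call a subgroup \emph{convex} if it is finitely generated and quasi-isometrically embedded in $\Gamma$. We call it \emph{non-elementary} if it is neither cyclic nor conjugate into $H$. We need the following results.

\begin{enumerate}[(R1)]
\item The peripheral subgroups of a torsion-free relatively hyperbolic group form a malnormal collection \cite[Proposition 2.36]{Os1}. A peripheral subgroup which is itself hyperbolic relative to a finite collection may be replaced by that collection. In particular, hyperbolic peripheral subgroups may be omitted \cite[Theorem 2.40]{Os1}, \cite[Propositions 4.28 and 4.35]{DGO}.

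\item If $F_1,\dots,F_r$ is a malnormal collection of convex subgroups, then $G$ is hyperbolic relative to $\{H,F_1,\dots,F_r\}$ \cite[Theorem 1.5]{Os2}, \cite[Theorem 1.1]{Ya}. Every element which is not conjugate into $H$ lies in a malnormal convex cyclic subgroup \cite[Corollary 1.7]{Os2}.

\item If $G$ is hyperbolic relative to $\{H,\langle c\rangle\}$, where $c\neq 1$, and $1\neq h\in H$, then $\langle G,t\mid tct^{-1}=h\rangle$ is hyperbolic relative to $H$ \cite[Theorem 2.5]{Os4}.

\item Every non-elementary subgroup contains, for each $r$, a free subgroup of rank $r$ which is convex and malnormal in $G$. Indeed, the action of $G$ on $\Gamma$ is acylindrical, and a non-elementary subgroup contains two independent loxodromic elements \cite{Os2,Os5}. The endpoints of $r$ independent long random walks on the group generated by these two elements generate such a free subgroup with probability tending to one \cite{MS,TT}.

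\item Let $G$ be hyperbolic relative to $\{H,F_1,F_2\}$. There is a finite subset of $G\setminus\{1\}$ such that the following holds whenever $N_i\trianglelefteq F_i$ avoid this subset. Let $N$ be the normal closure of $N_1\cup N_2$ in $G$. Then $H$, $F_1/N_1$ and $F_2/N_2$ embed in $G/N$, which is hyperbolic relative to them \cite[Theorem 1.1]{Os3}. Moreover, $N$ is the free product of the groups $tN_it^{-1}$, where $i=1,2$ and $t$ runs over a suitable left transversal of $F_iN$ in $G$ \cite{Su}.
\end{enumerate}

\subsection{Three operations}
Fix $H$ and $X$ as in Theorem C, a model for $BH$, and an element $1\neq h\in H$.

\begin{defn}
A \emph{stage} is an aspherical complex $Y$, obtained from $BH$ by attaching finitely many cells, together with a map $Y\to X$, such that $H$ embeds in $\pi_1(Y)$ as a proper subgroup and $\pi_1(Y)$ is hyperbolic relative to $H$. An \emph{extension} of $Y$ is a stage $Y'\supseteq Y$ whose map to $X$ extends the given one.
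\end{defn}

The fundamental group of a stage is torsion-free. To see this, let $C$ be a finite cyclic subgroup and consider the corresponding cover of $Y$. The components of the preimage of $BH$ are contractible, and the remaining cells have bounded dimension. So $H_j(C)=0$ for all large $j$, which forces $C=1$. Note also that the map to $X$ always extends over new cells of dimension at most $2$.

In the next three lemmas, $Y$ is a stage, $G=\pi_1(Y)$ and $G'=\pi_1(Y')$.

\begin{lem}\label{op1}
For every $g\in G$ there is an extension $Y'$, with new cells of dimension at most $2$, such that $G$ embeds in $G'$ and $g$ is conjugate into $H$ in $G'$.
\end{lem}

\begin{proof}
We may assume that $g$ is not conjugate into $H$. By (R2), $g$ lies in a subgroup $\langle c\rangle$ such that $G$ is hyperbolic relative to $\{H,\langle c\rangle\}$. Take the graph of spaces for the HNN extension in (R3).
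\end{proof}

\begin{lem}\label{op2}
Let $D\leq G$ be non-elementary and let $g\in G$. There is an extension $Y'$, with new cells of dimension at most $2$, such that $G\to G'$ is surjective, and the image of $D$ is non-elementary and contains the image of $g$.
\end{lem}

\begin{proof}
We may assume that $g\notin D$. Use (R4) with $r=4$, and split the resulting subgroup of $D$ as $E_1*E_2$ with both factors of rank two. Then $\{E_1,E_2\}$ is a malnormal collection of convex subgroups of $G$. The group $G^+=G*\langle u\rangle$ is hyperbolic relative to $H$. Consider its free subgroups
\[
F_1=E_1*\langle u\rangle,\qquad F_2=E_2*\langle gu\rangle .
\]
We claim that they form a malnormal collection of convex subgroups of $G^+$.

Word length in a free product is the sum of the lengths of the syllables, so $F_1$ is convex. To see that it is malnormal, let $G^+$ act on the Bass--Serre tree of its splitting as an HNN extension of $G$ over the trivial group. The action on edges is free and transitive. The subtrees $xT_1$, where $T_1$ is the subtree belonging to $F_1$ and $x\in G^+/F_1$, pairwise have no edge in common. Suppose that $x\notin F_1$ and $1\neq y\in F_1\cap xF_1x^{-1}$. Then $y$ cannot have an axis, so it has a unique fixed vertex, and this lies in $T_1\cap xT_1$. After multiplying $x$ on both sides by elements of $F_1$ and conjugating $y$, we may assume that this is the base vertex and that $x\in G$. Then $y\in E_1\cap xE_1x^{-1}$, so $x\in E_1$, a contradiction. The automorphism of $G^+$ which fixes $G$ and sends $u$ to $gu$ shows that $F_2$ is also convex and malnormal.

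Now suppose that a non-trivial element of $F_1$ is conjugate to an element of $F_2$. It is not conjugate into $G$, because $\{E_1,E_2\}$ is malnormal. So it has a cyclically reduced form
\[
u^{\epsilon_1}c_1u^{\epsilon_2}c_2\cdots u^{\epsilon_l}c_l,\qquad l\geq 1,\quad \epsilon_j=\pm1,\quad c_j\in G,
\]
which is unique up to cyclic permutation. Here indices are taken modulo $l$, and $c_j\neq 1$ if $\epsilon_j\neq\epsilon_{j+1}$. Computing this form in $F_1$ gives $c_1\in E_1$. Computing it in $F_2$ shows that $c_1$ lies in
\[
E_2g,\qquad g^{-1}E_2,\qquad E_2\setminus\{1\},\qquad g^{-1}E_2g\setminus\{1\},
\]
according as $(\epsilon_1,\epsilon_2)$ is $(+,+)$, $(-,-)$, $(+,-)$ or $(-,+)$. The first two cases contradict $g\notin D$, and the last two contradict malnormality. This proves the claim.

By (R2), $G^+$ is hyperbolic relative to $\{H,F_1,F_2\}$. For $e_i\in E_i$, let $N_i$ be the kernel of the retraction $F_i\to E_i$ given by $u\mapsto e_1$, respectively $gu\mapsto e_2$. Since $E_i$ is free and non-abelian, $e_i$ can be chosen so that $N_i$ avoids any given finite set of non-trivial elements \cite{Ba}. We choose $e_1,e_2$ so that (R5) applies, and put
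\[
G'=G^+/N=G/\langle\!\langle ge_1e_2^{-1}\rangle\!\rangle .
\]
In this group $g=e_2e_1^{-1}$ lies in the image of $D$. The group $G'$ is hyperbolic relative to $\{H,E_1,E_2\}$. By (R1) it is hyperbolic relative to $H$, and $E_1$ is not conjugate into $H$. So the image of $D$ is non-elementary, and in particular $G'\neq H$.

Let $Y'$ be obtained from $Y\vee S^1$ by attaching $2$-cells along $ue_1^{-1}$ and $gue_2^{-1}$. It remains to show that $Y'$ is aspherical. It is the homotopy pushout of
\[
BG^+\longleftarrow BF_1\sqcup BF_2\longrightarrow BE_1\sqcup BE_2 .
\]
Since $E_i$ embeds in $G'$, the universal cover of $Y'$ is obtained, up to homotopy, from $BN$ by coning off one copy of $B(tN_it^{-1})$ for each $i$ and each coset $tF_iN$. By the free product decomposition in (R5), the map
\[
\bigoplus_{i,t}H_j(tN_it^{-1})\longrightarrow H_j(N)
\]
is an isomorphism for all $j\geq 1$. Hence the universal cover is acyclic, and so contractible.
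\end{proof}

For part (c) of Theorem C, suppose that $\dim X\leq n$, $n\geq 3$ and $\dim BH<n$. In this situation we call a stage \emph{thin} if $\dim Y\leq n$ and $H_{n+1}(X,Y;\Fp)=0$ for every prime $p$. Every stage of dimension less than $n$ is thin. For an extension $Y'$ of $Y$ we have the exact sequence
\begin{equation}\label{triple}
H_{n+1}(X,Y;\Fp)\to H_{n+1}(X,Y';\Fp)\to H_n(Y',Y;\Fp)\to H_n(X,Y;\Fp).
\end{equation}
It shows that attaching cells of dimension less than $n$ preserves thinness. This applies in particular to Lemmas \ref{op1} and \ref{op2}.

\begin{lem}\label{op3}
For every $\alpha\in H_k(X,Y)$ there is an extension $Y'$ such that $G$ embeds in $G'$ and $\alpha$ maps to zero in $H_k(X,Y')$. If $Y$ is thin, then $Y'$ can be chosen thin.
\end{lem}

\begin{proof}
We may assume that $\alpha\neq 0$, so $k\geq 2$. Proposition \ref{kill} gives a complex $Y'$ such that $G'$ is hyperbolic relative to $G$, and hence relative to $H$ by (R1). This proves the first statement, and also the second if $k<n$.

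Let $Y$ be thin and $k\geq n$. The relative cellular chain complex of the mapping cylinder of $Y\to X$ vanishes above degree $n+1$. In degree $n+1$ it is finitely generated, with one generator for each $n$-cell of $Y$. By the universal coefficient theorem, thinness implies that $H_{n+1}(X,Y)=0$ and that $H_n(X,Y)$ is torsion-free. So $k=n$. Moreover, $H_n(X,Y)$ is a torsion-free quotient of a free abelian group by a finitely generated subgroup, and is therefore free. Thus $\alpha$ is a multiple of a class $\alpha_0$ whose reduction modulo each prime is non-zero. Apply Proposition \ref{kill} to $\alpha_0$. This kills $\alpha$, and by (1) and (2) of that proposition the last map in \eqref{triple} is injective. Hence $Y'$ is thin.
\end{proof}

\subsection{The limit group}

\begin{proof}[Proof of Theorem C]
Let $Q$ be an infinite hyperbolic group with property (T) and a finite $2$-dimensional model for $BQ$. Random groups of density between $1/3$ and $1/2$ provide examples, see \cite{Oll}. The complex $BH\vee BQ$, with a constant map to $X$, is a stage in which $Q$ is non-elementary. By Lemma \ref{op2} it has an extension $Y_0$ such that $G_0=\pi_1(Y_0)$ is a quotient of $H*Q$ in which the image of $Q$ contains $h$.

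We construct extensions $Y_0\subseteq Y_1\subseteq\cdots$ such that the maps between the groups $G_m=\pi_1(Y_m)$ are surjective. In passing from $Y_m$ to $Y_{m+1}$ we carry out one task of one of the following three kinds. Elements are denoted by the same letters as their images.
\begin{enumerate}[(i)]
\item Given $g\in G_0$, make $g$ conjugate into $H$, by Lemma \ref{op1}.
\item Given $x,y,g\in G_0$, make $g$ an element of $\langle x,y\rangle$, by Lemma \ref{op2}, provided that $\langle x,y\rangle$ is non-elementary in $G_m$. Otherwise do nothing.
\item Given $j\leq m$ and $\alpha\in H_k(X,Y_j)$, kill the image of $\alpha$, by Lemma \ref{op3}.
\end{enumerate}
A task of kind (i) or (iii) embeds $G_m$ in a group $G'$ which is generated by $G_m$ and finitely many further elements. The subgroup $G_m$ is non-elementary in $G'$, since it properly contains the non-trivial malnormal subgroup $H$. Applying Lemma \ref{op2} to the image of $G_m$ and to each further generator in turn, we reach a stage $Y_{m+1}$ for which $G_m\to G_{m+1}$ is surjective. The group $G_0$ and all the groups $H_k(X,Y_j)$ are countable, so by a diagonal enumeration we can arrange that every task is eventually carried out.

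Let $Y=\bigcup Y_m$. This is a model for $BG$, where $G=\varinjlim G_m$. By the tasks of kind (iii), $H_*(X,Y)=\varinjlim H_*(X,Y_m)=0$, which proves (b). In the situation of (c) we keep all stages thin, and then $\dim Y\leq n$.

Any equation which holds in $G$ holds in some $G_m$. Hence $G$ is torsion-free and contains $H$ as a malnormal subgroup. If $G$ were equal to $H$, then the finitely many generators of $Q$ would lie in $H$ in some $G_m$, and we would have $G_m=H$. So $H$ is proper. In particular $G$ is not cyclic.

By the tasks of kind (i), every element of $G$ is conjugate into $H$. Suppose that $\langle x,y\rangle\leq G$ is not conjugate into $H$. Then it is not cyclic either. So lifts of $x$ and $y$ to $G_0$ generate a non-elementary subgroup of every $G_m$, and the tasks of kind (ii) give $\langle x,y\rangle=G$. Now let $D\neq 1$ be a proper subgroup of $G$. After conjugation, $D$ contains an element $1\neq x\in H$. For every $y\in D$, the proper subgroup $\langle x,y\rangle$ lies in a conjugate of $H$, and by malnormality this conjugate is $H$. Thus $D\leq H$, which proves (a).

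The same argument shows that $G=\langle h,y\rangle$ for every $y\notin H$. The image of $Q$ contains $h$ and is not contained in $H$, so it equals $G$, and $G$ has property (T). Finally, a proper normal subgroup lies in every conjugate of $H$ by (a), so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem C to the saturated group $H$ of Lemma \ref{base}. Since $H$ is malnormal, $N_G[a]=N_H[a]=P$. Every element of $G$ is conjugate into $H$, and hence into $A$. So $G$ is saturated, and $\uubg\simeq X$ by Lemma \ref{recognition}.

As $G$ is finitely generated, $BG$ has a model with finite $1$-skeleton. If $\dim X\leq n$ and $n\geq 3$, then $G$ has cohomological dimension at most $n$ by Theorem C(c). The Eilenberg--Ganea construction \cite[VIII.7]{Bro}, started from a presentation with finitely many generators, then gives such a model of dimension at most $n$. The statements about $\uueg$ now follow from Proposition \ref{saturated}.
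\end{proof}

\begin{proof}[Proof of Corollary D]
The group $G$ in Theorem C is perfect, so $BG^+\simeq X$ by Lemma \ref{recognition}. For (a), take for $H$ a countable torsion-free group with two conjugacy classes \cite{HNN}. For (b), take $H=\Z$.

For (c), take for $H$ a non-trivial countable torsion-free group which is amenable and acyclic; see for example \cite[Section 4]{CHS}. The group $G$ is infinite and has property (T), so it is not amenable. Thus its amenable subgroups are exactly those which are conjugate into $H$, and each non-trivial one fixes exactly one point of $G/H$. Hence the double mapping cylinder of $EG\leftarrow G\times_HEH\to G/H$ is a model for $E_{\F}G$, and $B_{\F}G$ is the mapping cone of $BH\to BG$. It is simply connected because $G$ is simple, and $BG\to B_{\F}G$ is a homology isomorphism because $H$ is acyclic. Lemma \ref{recognition} gives $B_{\F}G\simeq X$.
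\end{proof}

\begin{rem}
A saturated group does not contain $\Z^2$, since $P$ does not. So all its virtually polycyclic subgroups are cyclic. Theorems A and B therefore hold, with the same groups, for every family between the cyclic and the virtually polycyclic subgroups.
\end{rem}

\end{document}
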